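\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of contrast-independent rates\\ for reduced models of elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the diffusion equation whose coefficient takes arbitrary positive, possibly infinite, values on the $d$ subdomains of a Lipschitz partition. Cohen, Dahmen, Dolbeault and Somacal showed that all its solutions can be approximated from one space of dimension $n$, by orthogonal or Galerkin projection, with relative error $C\exp(-cn^{1/(2d-2)})$. We give a short proof of this result, which also improves the rate to $\exp(-cn^{1/(d-1)})$, the one known for bounded contrast. Once the values of the coefficient are sorted, the equation has an explicit preconditioner that is robust to the contrast, and the terms of the resulting Neumann series are polynomials in the ratios of consecutive values.
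\end{abstract}

\section{Introduction}

\subsection{Reduced models for parametrized elliptic PDEs}

Reduced modeling replaces the solution space of a parametric PDE by a subspace of small dimension that serves for all parameter values at once. We are concerned with the following standard example. A bounded open set $\Omega\subset\R^m$ is split, up to a null set, into $d\geq 2$ disjoint open subdomains $\Omega_1,\dots,\Omega_d$. We equip $V:=H^1_0(\Omega)$ with the inner product $\la v,w\ra:=\int_\Omega\nabla v\cdot\nabla w\,dx$ and its norm $\|\cdot\|$. Given $f\in H^{-1}(\Omega)$ and $y\in\,]0,\infty[^d$, the solution $u(y)\in V$ of the diffusion equation with coefficient $y_j$ on $\Omega_j$ is defined by
\begin{equation}
\label{variat}
\la u(y),v\ra_y=f(v),\quad v\in V,\qquad\text{where}\quad \la w,v\ra_y:=\sum_{j=1}^d y_j\int_{\Omega_j}\nabla w\cdot\nabla v\,dx.
\end{equation}

A space $V_n\subset V$ of dimension $n$ provides two approximations to $u(y)$. The best one is the orthogonal projection $P_{V_n}u(y)$. The one computed in practice is the Galerkin projection $P^y_{V_n}u(y)$, which is orthogonal for the energy norm $\|\cdot\|_y$ associated with \eqref{variat}. The best accuracy that such spaces can reach on a set $\mathcal K\subset V$ is its {\it Kolmogorov $n$-width}
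\[
d_n(\mathcal K):=\inf_{\dim(V_n)=n}\ \sup_{v\in\mathcal K}\|v-P_{V_n}v\|.
\]
When the $y_j$ stay in a compact subinterval of $]0,\infty[$, Bachmayr and Cohen \cite{BC} proved by truncating a Neumann series that the widths of the set of solutions are $O(\exp(-cn^{1/(d-1)}))$. Their constant $c$ tends to $0$ as the {\it contrast} $\max y_j/\min y_j$ grows.

\subsection{High contrast problems}

Cohen, Dahmen, Dolbeault and Somacal \cite{CDDS} removed the restriction on the contrast. Their standing assumption on the data is $c_f>0$, where
\[
c_f:=\min_{1\leq j\leq d}\|f\|_{H^{-1}(\Omega_j)},\qquad C_f:=\|f\|_{H^{-1}(\Omega)}.
\]
Their main results, Theorems 3.7 and 4.2 in \cite{CDDS}, provide spaces $V_n$ such that
\begin{equation}
\label{old}
\|u(y)-P_{V_n}u(y)\|\leq C\exp\Big(-cn^{\frac1{2d-2}}\Big)\|u(y)\|,\qquad y\in\wt Y:=\,]0,\infty]^d,
\end{equation}
together with the same bound for the Galerkin projection, and with absolute bounds and $n$-widths for the normalized solutions. These theorems are worded for disjoint inclusions and proved for the wider class of Lipschitz partitions, which is the class treated here.

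The proof in \cite{CDDS} covers the parameter domain by dyadic rectangles, whose number grows with the target accuracy. On each bounded rectangle, $u$ is expanded in a power series. On the unbounded ones, $u$ is first compared to the solution of a limit problem, by a quantitative convergence estimate obtained by induction over the subdomains, and this limit is expanded in turn. The number of rectangles is then balanced against the polynomial degree.

\medskip
{\it We show that a single Neumann series for each ordering of the $y_j$ is enough. This proves \eqref{old} and its Galerkin counterpart, with the better exponent $\frac1{d-1}$.}
\medskip

If $y_1\geq\dots\geq y_d$, the energy $\|v\|_y^2$ is uniformly equivalent to a diagonal form $\sum_j y_j\|Q_jv\|^2$, where the $Q_j$ are orthogonal projectors that do not depend on $y$. Preconditioning by this form gives an operator with spectrum in a fixed interval $[\alpha,1]$, $\alpha>0$. This operator only involves the ratios $y_j/y_i$ with $i\leq j$, so it is a polynomial in the $d-1$ variables $t_j=y_{j+1}/y_j\in[0,1]$. It remains to truncate its Neumann series and to count monomials. No dyadic partition and no convergence result towards limit solutions is needed. The error is controlled in the energy norm, so the Galerkin bound requires no further work. The resulting spaces differ from those of \cite{CDDS}.

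\begin{remark}
Several ingredients come from earlier work. The limit problems, Lemma \ref{lemframe}, and the use of Poincar\'e inequalities and extension operators on sorted subdomains are taken from \cite{CDDS}. Counting the terms of a Neumann series is the method of \cite{BC}, and preconditioned iterations are used to generate reduced spaces in \cite{LZZ}. Splitting a high contrast problem along the functions that are constant on the stiff region is a known way to obtain robust methods, see the approach of Bakhvalov and Knyazev used in \cite{KW}, as well as \cite{AGKS}. Power series in one inverse contrast, convergent when the contrast is large enough, are studied in \cite{CEG}. The variables $t_j$ are those of Hepp's sectors \cite{He} for Feynman integrals. What we add is the observation that a nested splitting makes the preconditioned problem both polynomial and uniformly well conditioned on a whole sector.
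\end{remark}

\subsection{Outline}

In \S 2, we extend the problem to infinite parameters and compare the energy to its diagonal form. In \S 3, we build the polynomial approximations and derive the rates for the orthogonal projection and the $n$-widths in Theorem \ref{width}. The Galerkin projection is treated in \S 4, Theorem \ref{widthy}. No result of \cite{CDDS} is used without proof.

\section{Uniform estimates on the energy norm}

\subsection{Limit solutions and normalization}

For $S\subset\{1,\dots,d\}$, consider the closed subspace
\[
V_S:=\{v\in V\;:\;\nabla v=0\ \text{on }\Omega_j\text{ for all }j\in S\}.
\]
For $y\in\wt Y$, the space of functions of finite energy is
\[
H_y:=V_S,\qquad S=\{j\;:\;y_j=\infty\}.
\]
On $H_y$, we define $\la\cdot,\cdot\ra_y$ by keeping only the finite $y_j$ in \eqref{variat}, and $\|\cdot\|_y$ is a norm equivalent to $\|\cdot\|$. As in \cite{CDDS}, $u(y)$ is the unique element of $H_y$ such that
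\begin{equation}
\label{variatinf}
\la u(y),v\ra_y=f(v),\qquad v\in H_y.
\end{equation}
The Galerkin approximation $P^y_{V_n}u(y)$ is the minimizer of $\|u(y)-v\|_y$ over $v\in V_n\cap H_y$. For finite $y$, one has $H_y=V$ and these are the usual definitions.

Replacing $y$ by $\lambda y$ with $\lambda>0$ divides $u(y)$ and both of its projections by $\lambda$, and leaves relative errors unchanged. Since $u(\infty,\dots,\infty)=0$, it suffices to prove relative error bounds when $y$ is {\it normalized}, that is, $\min y_j=1$. We set
\[
\cN:=\{u(y)\;:\;y\in\wt Y,\ \min y_j=1\}.
\]

\begin{lemma}
\label{lemframe}
If $y$ is normalized, then $\|v\|\leq\|v\|_y$ for all $v\in H_y$, and
\[
c_f\leq\|u(y)\|\leq\|u(y)\|_y\leq C_f.
\]
\end{lemma}

\begin{proof}
The first claim holds because all $y_j\geq1$. It implies $\|u(y)\|_y^2=f(u(y))\leq C_f\|u(y)\|_y$. Finally, pick $j$ with $y_j=1$. Any $\phi\in H^1_0(\Omega_j)$, extended by zero, lies in $H_y$, so that $f(\phi)=\la u(y),\phi\ra\leq\|u(y)\|\,\|\phi\|$.
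\end{proof}

\subsection{A geometric inequality}

Let $\Omega_S$ denote the interior of $\bigcup_{j\in S}\overline\Omega_j$, that is, the union of these subdomains with their common interfaces. From now on, we make the following assumption, introduced in \cite{CDDS}.

\begin{definition}
The partition is {\em Lipschitz} if all the sets $\Omega_S$, including $\Omega=\Omega_{\{1,\dots,d\}}$, have Lipschitz boundary. They need not be connected.
\end{definition}

We use three classical facts on a bounded open set $U$ with Lipschitz boundary, see \cite{AF} and \cite[Chapter VI]{St}.
\begin{enumerate}
\item[(a)] $U$ has finitely many components. If $O$ is one of them and $\omega\subset O$ is open and nonempty, then $\|v-v_\omega\|_{H^1(O)}\leq C\|\nabla v\|_{L^2(O)}$ for all $v\in H^1(O)$, where $v_\omega$ is the average of $v$ on $\omega$.
\item[(b)] There is a bounded linear extension operator $E:H^1(U)\to H^1(\R^m)$.
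\item[(c)] A function that is $H^1$ in a neighbourhood of $\overline U$ and vanishes outside $\overline U$ restricts to an element of $H^1_0(U)$.
\end{enumerate}

\begin{lemma}
\label{lemgeom}
There exists $\alpha\in\,]0,1[$, depending only on the partition, such that for all $S\subset\{1,\dots,d\}$ and $v\in V$,
\begin{equation}
\label{geom}
\alpha\|v-P_{V_S}v\|^2\leq\int_{\Omega_S}|\nabla v|^2\,dx\leq\|v-P_{V_S}v\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound holds because $\nabla P_{V_S}v=0$ on $\Omega_S$. For the lower bound, extend $v$ by zero to an open ball $D\supset\overline\Omega$, and let $U:=D\setminus\overline{\Omega_{S^c}}$. This set has Lipschitz boundary, and it is the union of $\Omega_S$, of $D\setminus\overline\Omega$ and of a null set. Apply (a) on each component $O$ of $U$, with $\omega=O\setminus\overline\Omega$ if this set is nonempty and $\omega=O$ otherwise. We get a locally constant function $h$ on $U$, which vanishes on $D\setminus\overline\Omega$, such that
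\[
\|v-h\|_{H^1(U)}\leq C_P\|\nabla v\|_{L^2(U)}=C_P\|\nabla v\|_{L^2(\Omega_S)}.
\]
The extension $w:=E(v-h)$ vanishes on $D\setminus\overline\Omega$, so its restriction to $\Omega$ belongs to $V$ by (c). Since $\nabla w=\nabla v$ on $\Omega_S$, we have $v-w\in V_S$, and therefore
\[
\|v-P_{V_S}v\|\leq\|w\|\leq C_EC_P\|\nabla v\|_{L^2(\Omega_S)},
\]
where $C_E$ is the norm of $E$. As there are finitely many $S$, the result follows.
\end{proof}

\subsection{A diagonal form of the energy}

Up to relabeling the subdomains, every normalized $y$ lies in the {\it sector}
\[
\Sigma:=\{y\;:\;\infty\geq y_1\geq\dots\geq y_d=1\}.
\]
Let $P_j$ be the orthogonal projector from $V$ onto $V_{\{1,\dots,j\}}$, with $P_0=I$. These spaces decrease with $j$, and $P_d=0$. Hence the operators
\[
Q_j:=P_{j-1}-P_j,\qquad j=1,\dots,d,
\]
are orthogonal projectors with mutually orthogonal ranges. For $y\in\Sigma$, let $s\in\{0,\dots,d-1\}$ be the number of infinite entries of $y$. Then $H_y$ is the range of $P_s=\sum_{j>s}Q_j$, and we equip it with a second inner product
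\[
[v,w]_y:=\sum_{j>s}y_j\la Q_jv,Q_jw\ra.
\]

\begin{lemma}
\label{lemequiv}
For all $y\in\Sigma$ and $v\in H_y$, one has $\alpha[v,v]_y\leq\|v\|_y^2\leq[v,v]_y$.
\end{lemma}

\begin{proof}
For $j\leq s$, we have $Q_jv=0$, and $\nabla v=0$ on $\Omega_j$. With $y_{d+1}:=0$, summation by parts thus gives
\begin{align*}
\|v\|_y^2&=\sum_{j>s}(y_j-y_{j+1})\int_{\Omega_{\{1,\dots,j\}}}|\nabla v|^2\,dx,\\
[v,v]_y&=\sum_{j>s}(y_j-y_{j+1})\,\|v-P_jv\|^2.
\end{align*}
The weights are nonnegative, and \eqref{geom} compares the two sums term by term.
\end{proof}

\section{Approximation rates}

\subsection{Polynomial approximation on a sector}

To $y\in\Sigma$ we associate the point $t(y)\in[0,1]^{d-1}$ with coordinates
\[
t_j:=y_{j+1}/y_j\quad\text{if } y_j<\infty,\qquad t_j:=0\quad\text{if } y_j=\infty.
\]

\begin{lemma}
\label{lempol}
For each $k\geq0$, there is a polynomial $p_k$ with coefficients in $V$, of degree at most $k$ in each of $t_1,\dots,t_{d-1}$, such that for all $y\in\Sigma$,
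\begin{equation}
\label{polest}
p_k(t(y))\in H_y\qquad\text{and}\qquad\|u(y)-p_k(t(y))\|_y\leq(1-\alpha)^k\|u(y)\|_y.
\end{equation}
\end{lemma}

\begin{proof}
Define $g\in V$ and the self-adjoint operators $A_j$ on $V$ by
\[
\la g,w\ra=f(w),\qquad\la A_jv,w\ra=\int_{\Omega_j}\nabla v\cdot\nabla w\,dx,\qquad v,w\in V.
\]
If $i>j$, the functions in the range of $Q_i$ have zero gradient on $\Omega_j$. Thus $A_jQ_i=0$, and taking adjoints,
\begin{equation}
\label{triang}
Q_iA_j=0,\qquad i>j.
\end{equation}
With empty products equal to $1$, we set
\[
K(t):=\sum_{1\leq i\leq j\leq d}t_i\cdots t_{j-1}\,Q_iA_j,\qquad b(t):=\sum_{i=1}^d t_i\cdots t_{d-1}\,Q_ig,
\]
and
\[
p_k(t):=\sum_{l=0}^{k-1}(I-K(t))^l\,b(t).
\]
Since $K$ and $b$ have degree at most $1$ in each variable, $p_k$ has degree at most $k$ in each variable.

Now fix $y\in\Sigma$ with $s$ infinite entries, and write $K$, $b$, $p_k$ for the values at $t(y)$. For $i\leq j$ and $j>s$, the product $t_i\cdots t_{j-1}$ equals $y_j/y_i$ if $i>s$, and $0$ otherwise. Also, $A_jv=0$ when $j\leq s$ and $v\in H_y$. Using \eqref{triang} and $y_d=1$, we find that for $v\in H_y$,
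\[
Kv=\sum_{i>s}\frac1{y_i}\,Q_i\Big(\sum_{j>s}y_jA_jv\Big),\qquad b=\sum_{i>s}\frac1{y_i}\,Q_ig.
\]
Hence $Kv$, $b$ and $p_k$ belong to $H_y$. Since $\sum_{i>s}Q_i$ is the identity on $H_y$,
\[
[Kv,w]_y=\la v,w\ra_y\qquad\text{and}\qquad[b,w]_y=f(w),\qquad v,w\in H_y.
\]
So \eqref{variatinf} reads $Ku(y)=b$, and the sum defining $p_k$ telescopes:
\begin{equation}
\label{resid}
u(y)-p_k=(I-K)^ku(y).
\end{equation}
Moreover, $K$ is self-adjoint on the Hilbert space $(H_y,[\cdot,\cdot]_y)$, with spectrum in $[\alpha,1]$ by Lemma \ref{lemequiv}. By the spectral theorem, for all $v\in H_y$,
\begin{equation}
\label{contract}
\|(I-K)^kv\|_y^2=[K(I-K)^{2k}v,v]_y\leq(1-\alpha)^{2k}[Kv,v]_y=(1-\alpha)^{2k}\|v\|_y^2.
\end{equation}
Taking $v=u(y)$ gives \eqref{polest}.
\end{proof}

\subsection{Reduced model spaces and $n$-widths}

We apply Lemma \ref{lempol} to each of the $d!$ labelings $\sigma$ of the subdomains, and denote by $W_{\sigma,k}$ the span of the coefficients of the corresponding polynomial $p_k$. Then $W_k:=\sum_\sigma W_{\sigma,k}$ satisfies $W_0=\{0\}$ and
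\[
\dim(W_k)\leq d!\,(k+1)^{d-1}\leq\big(d(k+1)\big)^{d-1}.
\]
Given $n\geq1$, we take
\begin{equation}
\label{choicek}
k:=\max\Big\{0,\ \Big\lfloor\frac1d\,n^{\frac1{d-1}}\Big\rfloor-1\Big\},
\end{equation}
so that $\dim(W_k)\leq n$, and we let $V_n\subset V$ be any $n$-dimensional space containing $W_k$. Since $k\geq\frac1d n^{\frac1{d-1}}-2$, we have
\[
(1-\alpha)^k\leq e^{-\alpha k}\leq\eps_n:=e^2\exp\Big(-\frac\alpha d\,n^{\frac1{d-1}}\Big).
\]
Every normalized $y$ lies in one of the $d!$ sectors, so Lemma \ref{lempol} gives
\begin{equation}
\label{key}
\min_{v\in V_n\cap H_y}\|u(y)-v\|_y\leq\eps_n\|u(y)\|_y.
\end{equation}

\begin{theorem}
\label{width}
Let the partition be Lipschitz and let $n\geq1$. For all normalized $y\in\wt Y$,
\[
\|u(y)-P_{V_n}u(y)\|\leq C_f\,\eps_n,
\]
and in particular $d_n(\cN)\leq C_f\,\eps_n$. If $c_f>0$, then for all $y\in\wt Y$,
\[
\|u(y)-P_{V_n}u(y)\|\leq\frac{C_f}{c_f}\,\eps_n\|u(y)\|.
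\]
\end{theorem}

\begin{proof}
Let $y$ be normalized and let $v$ be the minimizer in \eqref{key}. By Lemma \ref{lemframe},
\begin{equation}
\label{chain}
\|u(y)-P_{V_n}u(y)\|\leq\|u(y)-v\|\leq\|u(y)-v\|_y\leq C_f\,\eps_n.
\end{equation}
If $c_f>0$, the same lemma bounds the right side by $\frac{C_f}{c_f}\eps_n\|u(y)\|$. This relative bound extends to all $y\in\wt Y$ by scaling.
\end{proof}

Since $n^{\frac1{d-1}}\geq n^{\frac1{2d-2}}$, this proves \eqref{old}. The factor $1/c_f$ enters the proof in \cite{CDDS} in the same way, although it is not listed there among the quantities on which $C$ depends. The following complement, which is not needed elsewhere, shows that the dependence on $f$ can be removed altogether.

\begin{proposition}
For any $f\in H^{-1}(\Omega)$, even if $c_f=0$, and for all $y\in\wt Y$,
\[
\|u(y)-P_{V_n}u(y)\|\leq n^2\eps_n\|u(y)\|.
\]
\end{proposition}

\begin{proof}
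Markov's inequality \cite[Chapter 4]{DL} states that $\max|r'|\leq N^2\max|r|$ on $[-1,1]$, for any polynomial $r$ of degree at most $N$. With the mean value theorem, it gives $\max|q(x)|\leq(2k+1)^2\max|xq(x)|$ on $[-1,1]$, for $q$ of degree at most $2k$. Fix unit vectors $v,w\in V$, and let
\[
q(\tau):=\big\la(I-K(\tau_1^2,\dots,\tau_{d-1}^2))^kv,w\big\ra,\qquad\tau\in[-1,1]^{d-1}.
\]
If no $\tau_j$ vanishes, then $(\tau_1^2,\dots,\tau_{d-1}^2)=t(y)$ for a finite $y\in\Sigma$, and $\|v\|_y\leq\sqrt{y_1}=|\tau_1\cdots\tau_{d-1}|^{-1}$. By \eqref{contract}, we thus have $|\tau_1\cdots\tau_{d-1}\,q(\tau)|\leq(1-\alpha)^k$ on the whole cube. Removing the factors $\tau_j$ one at a time, we obtain
\[
\|(I-K(t))^k\|_{V\to V}\leq(2k+1)^{2d-2}(1-\alpha)^k,\qquad t\in[0,1]^{d-1}.
\]
For $k$ as in \eqref{choicek}, one has $2k+1\leq n^{\frac1{d-1}}$, so the right side is at most $n^2\eps_n$. We conclude by \eqref{resid}, relabeling and scaling.
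\end{proof}

\section{Forward modeling}

The minimizer in \eqref{key} is the Galerkin approximation, so that its error has already been estimated.

\begin{theorem}
\label{widthy}
Let the partition be Lipschitz and let $V_n$ be as in Theorem \ref{width}. For all normalized $y\in\wt Y$,
\[
\|u(y)-P^y_{V_n}u(y)\|\leq C_f\,\eps_n.
\]
If $c_f>0$, then for all $y\in\wt Y$,
\[
\|u(y)-P^y_{V_n}u(y)\|\leq\frac{C_f}{c_f}\,\eps_n\|u(y)\|.
\]
\end{theorem}

\begin{proof}
The first bound is contained in \eqref{chain}, where $v=P^y_{V_n}u(y)$. The second follows from $c_f\leq\|u(y)\|$ and scaling, as before.
\end{proof}

\begin{remark}
When $y$ is known, it suffices to work in the space $W_{\sigma,k}$ of its sector, which has dimension at most $(k+1)^{d-1}$. Indeed, Lemmas \ref{lemframe} and \ref{lempol} give
\[
\|u(y)-P^y_{W_{\sigma,k}}u(y)\|\leq C_f(1-\alpha)^k
\]
for all normalized $y$ in that sector. This takes the place of the estimates on individual rectangles in \cite[Theorem 4.2]{CDDS}. There, the number of local spaces grows like $k^{d-1}$, while here it is $d!$ at any accuracy. This accounts for the gain in the exponent.
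\end{remark}

\begin{remark}
The Lipschitz assumption is used only to prove \eqref{geom}, so the results hold for every partition that satisfies this inequality. We make no claim for other partitions.
\end{remark}

\end{document}
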